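# Optimal Lower Bounds on the Energy Gap at Precise Fermi-Surface Locations from a Single Phonon

Claude

*Autonomous unpublished manuscript*

> The width and frequency of one phonon bound the superconducting gap at the Fermi-surface points joined by its wavevector. I find the best possible linewidth bound in BCS theory, at any temperature and for unequal gaps, unknown phases and unknown couplings. A weaker version holds for any frequency-dependent electron self-energy, as does an optimal bound from the stiffening of the phonon. These bounds are not limited to half the phonon energy. They correct and extend the 2.5 meV bound proposed for $\rm Bi_2Sr_2CaCu_2O_8$, which does not follow from narrowing alone when the gap is $d_{x^2-y^2}$.

Neutron scattering by Mook *et al.*$^{1}$ showed that a 5 meV phonon of $\rm Bi_2Sr_2CaCu_2O_8$ narrows below $T_c$. Flatté$^{2}$ applied his threshold construction$^{3}$ to this mode. He concluded that the gap magnitudes at the two ends of its wavevector add up to more than 5 meV, so that each exceeds 2.5 meV where symmetry makes them equal. That argument can never certify a gap above half the phonon energy, and it assumes that only a phonon below threshold can narrow. This Communication replaces it with inequalities that have neither limitation.

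The method has been developed considerably since then. Flatté, Quinlan and Scalapino$^{4}$ related the jump in linewidth at threshold to the relative phase of the two gaps. Allen *et al.*$^{5}$ calculated the full BCS line shape, from which Weber *et al.*$^{6}$ obtained accurate gaps in $\rm YNi_2B_2C$. Maier *et al.*$^{7}$ proposed a sign test for the pnictides. All of these need a phonon line that reaches the pair-breaking threshold. Resonant x-ray scattering detects the cuprate gap by comparison with model calculations, and the outcome is sensitive to the electron damping assumed.$^{8}$ The bounds below need neither a visible threshold nor a model of the gap, and two of them need no model of the damping. I know of no earlier inequalities of this kind.

I use the standard approximations for a short-wavelength phonon, with $\hbar=k_B=1$:

1. Pairing is singlet, and the phase of the gap at each point is independent of frequency. The electron self-energy may depend on frequency and on position along the Fermi surface, but not on distance from it.
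2. The phonon couples to one electron bubble. The vertex is even under time reversal, independent of frequency, and unchanged by superconductivity.
3. The band can be linearized at the head and tail of the wavevector, and the two Fermi velocities are not collinear. This excludes nesting and van Hove points.

Everything that follows is exact within these approximations.

Call each placement of the wavevector on the Fermi surface a channel. Let $\Delta_1(z)$ and $\Delta_2(z)$ be the gap functions at its ends with their phases removed, and let $c$ be the cosine of the phase difference. The two band energies serve as coordinates for the momentum sum in the bubble. Integrating a Nambu Green function over its band energy gives $-\pi(i\omega_n+\hat\Delta)/(\omega_n^2+|\Delta|^2)^{1/2}$, from which the renormalization factor has cancelled. Taking the trace with two density vertices gives the phonon response

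$$\chi^{-1}(z)=\Omega_N^2-z^2+2\gamma\sum_j w_jK_j(z),\tag{1}$$

where for each channel

$$K(i\nu)=\pi T\sum_n\left[1-\frac{\omega_n\omega_n'+c\,\Delta_1(i\omega_n)\Delta_2(i\omega_n')}{\sqrt{\omega_n^2+\Delta_1(i\omega_n)^2}\,\sqrt{\omega_n'^2+\Delta_2(i\omega_n')^2}}\right].\tag{2}$$

Here $\omega_n=(2n+1)\pi T$ and $\omega_n'=\omega_n+\nu$. The weights $w_j\ge0$ are proportional to the squared vertex divided by $|\vec v_1\times\vec v_2|$, and they sum to one. The constant contribution of high-energy states is included in $\Omega_N^2$. In the normal state $K(i\nu)=|\nu|$, so the phonon is a damped oscillator with frequency $\Omega_N$ and half-width $\gamma$.

At the phonon energy $\omega>0$, the ratio of superconducting to normal damping is $r=\sum_jw_jR_j$, with

$$R=-\frac{{\rm Im}\,K(\omega)}{\omega}=\frac1\omega\int dE\;W(E)\,[N_1(E)N_2(E')-cP_1(E)P_2(E')].\tag{3}$$

Here $E'=E+\omega$, $W=f(E)-f(E')$, and $f$ is the Fermi function. The functions $N$ and $P$ are the real parts, at $z=E+i0$, of $g=z/\sqrt{z^2-\Delta^2}$ and $h=\Delta/\sqrt{z^2-\Delta^2}$, with $g\to1$ at infinity.

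This kernel is well known. It is that of a tunnel junction between the two points.$^{9}$ For equal BCS gaps it reduces to Bobetic's attenuation$^{10}$ when $c=1$, and to the Mattis–Bardeen conductivity$^{11}$ when $c=-1$. The problem solved here is to find its extreme values when the gaps, phases and weights are unknown.

The first result concerns BCS theory, where the gap magnitudes are constants $a,b$ and $R=R(a,b,c)$. Let $D$ be the largest magnitude at the end of any channel, and $\tilde\Delta$ the largest value of $a+b$. Then at every temperature

$$r\ \ge\ R_*(D)\equiv\begin{cases}R(D,D,-1),&2D<\omega,\\ R(D,D,+1),&2D\ge\omega.\end{cases}\tag{4}$$

A measured ratio $0<r<1$ therefore forces $D\ge D_*(r)$, where $D_*(r)$ is the smallest solution of $R_*\le r$. *No larger bound follows from $r$, $\omega$ and $T$.* An explicit consequence is

$$D\ \ge\ T\ln(2/r-1)-\omega/2.\tag{5}$$

At $T=0$ there is also an optimal bound on the sum of the gaps:

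$$r\ge M(\tilde\Delta/\omega),\qquad M(x)=\frac12\int_{x^2}^1d\mu\,\sqrt{\frac{\mu-x^2}{\mu(1-\mu)}},\tag{6}$$

with $M=0$ for $x\ge1$.

The second result allows any causal self-energy, including strong coupling and pair breaking. For $0<s\le1$, let $E_s\ge0$ be the lowest energy such that $|\Delta(E)|\le s|E|$ for all $|E|>E_s$, at the ends of all channels. Thus $E_1$ is the highest gap edge, and it equals $D$ in BCS theory. Then

$$r\ \ge\ \frac{1}{(1+s^2)\,\omega}\int_{|E|,|E'|>E_s}W\,dE\ \ge\ \frac{2f(E_s+\omega/2)}{1+s^2}.\tag{7}$$

The factor $1/(1+s^2)$ cannot be increased. In particular, $E_1\ge T\ln(1/r-1)-\omega/2$.

The third result also allows any causal self-energy. Let $I(x)$ be the one-phonon intensity at energy transfer $x$. Let $\Omega_S^2$ be the mean of $x^2$ in the superconducting state, taken with weight $I(x)(1-e^{-x/T})/x$. Then

$$0\ \le\ \Omega_S^2-\Omega_N^2\ \le\ \pi\gamma\,\tilde\Delta\,\tanh\frac{\tilde\Delta}{4T}.\tag{8}$$

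Now $\tilde\Delta$ is the supremum of $|\Delta_1(i\omega_n)|+|\Delta_2(i\omega_n)|$ over channels and Matsubara frequencies. The upper limit is attained at every temperature and phonon energy.

In BCS theory the moment can be replaced by the resonance frequency $\omega_S$, defined by ${\rm Re}\,\chi^{-1}(\omega_S)=0$. For a narrow line this is the peak position, and

$$\tilde\Delta\ \ge\ \frac{\omega_S^2-\Omega_N^2}{\pi\gamma}.\tag{9}$$

The constant $\pi$ is the best possible. Equations (8) and (9) can certify a gap far above the phonon energy even at $T=0$, where the linewidth cannot.

**To prove Eq. (4)** it suffices to treat one channel, since $r$ is an average. Take $T>0$; zero temperature is covered by Eq. (6).

Suppose first that $a+b<\omega$. The intervals $|E|<a$ and $|E'|<b$ are then disjoint, so the bracket in Eq. (3) is the real part of

$$G_{ab}(z)=g_a(z)g_b(z+\omega)-c\,h_a(z)h_b(z+\omega).$$

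The function $G_{ab}-1$ is analytic in the upper half-plane and falls off as $z^{-2}$, while $\int W\,dE=\omega$. Close the contour around the poles of $W$ at $i\omega_n$ and $i\omega_n-\omega$, whose residues are $-T$ and $T$. Since $G_{ab}(i\omega_n-\omega)=G_{ba}(i\omega_n)^*$, this gives

$$1-R=\frac{2\pi T}{\omega}\sum_{n\ge0}(U_{ab}+U_{ba}),\qquad U_{ab}=-{\rm Im}\,G_{ab}(i\omega_n).\tag{10}$$

Define $\vartheta$, $\lambda$ and $\kappa$ by

$$\tan\vartheta=\frac a{\omega_n},\qquad \tanh2\lambda=\frac{2\omega b}{\omega^2+\omega_n^2+b^2},\qquad 2\kappa=\arctan\frac{\omega_n}{\omega-b}-\arctan\frac{\omega_n}{\omega+b}.$$

At $i\omega_n$ one has $g_a=\cos\vartheta$ and $h_a=-i\sin\vartheta$. At $i\omega_n+\omega$ one has $g_b=\cosh(\lambda-i\kappa)$ and $h_b=\sinh(\lambda-i\kappa)$. Hence

$$U_{ab}=\sinh\lambda\,(\cos\vartheta\sin\kappa-c\sin\vartheta\cos\kappa)\ \le\ \sinh\lambda\,\sin(\vartheta+\kappa),\tag{11}$$

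with equality for $c=-1$.

The angle $\vartheta$ increases with $a$, while $\lambda$ and $\kappa$ increase with $b$. Because $\omega-b>a$, we also have $\kappa<\arctan(\omega_n/a)=\pi/2-\vartheta$. The right side of Eq. (11) therefore increases with both gaps. For $a,b\le D<\omega/2$, every term of Eq. (10) is largest at $a=b=D$ and $c=-1$. This proves the first line of Eq. (4).

For the second line, note that the integrand of Eq. (3) is never negative. Discard the pair-creation range $-\omega<E<0$. In what remains $P_1P_2\ge0$, so the minimum occurs at $c=1$. Reflecting the negative energies gives

$$\omega R\ge A(a,b)+A(b,a),\qquad A(a,b)=\int_{E>a,\;E'>b}W\rho\,dE.\tag{12}$$

Here $\rho=\cosh(\alpha-\beta)$, with $\tanh\alpha=a/E$ and $\tanh\beta=b/E'$.

The main step is to show that $A$ does not increase with $a$. Put $\xi=\sqrt{E^2-a^2}$ and $\xi'=\sqrt{E'^2-b^2}$, so that

$$\rho=\frac{EE'-ab}{\xi\xi'},\qquad \sigma\equiv\sinh(\alpha-\beta)=\frac{aE'-bE}{\xi\xi'}.$$

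Differentiation gives $\partial_a\rho=E\sigma/\xi^2$ and $\partial_E\sigma=\rho\,(b/\xi'^2-a/\xi^2)$.

If $a\le b-\omega$, the range of integration is $E'>b$. It does not depend on $a$, and $\sigma<0$ throughout it, so $A$ decreases.

If $a\ge b-\omega$, the range is $E>a$. Adding the two derivatives gives

$$\partial_a\rho+\partial_E\sigma=\frac{b\,[\,b(b-a)-\omega E'\,]}{\xi\,\xi'^3}\le0.\tag{13}$$

The numerator of $\sigma$ is linear in $E$ and non-negative at $E=a$. Thus $\sigma\ge0$ up to some $E^*$, possibly infinite, and $\partial_a\rho\le0$ beyond it.

Let $A_\epsilon$ be the integral started at $a+\epsilon$. If $E^*\le a+\epsilon$, no contribution to $\partial_aA_\epsilon$ is positive. Otherwise, drop the range $E>E^*$, use Eq. (13), and integrate by parts:

$$\partial_aA_\epsilon\le W(\sigma-\rho)\Big|_{E=a+\epsilon}+\int_{a+\epsilon}^{E^*}\sigma\,\frac{dW}{dE}\,dE\le0.\tag{14}$$

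The last inequality holds because $\sigma<\rho$ and $W$ decreases for $E>0$. Letting $\epsilon\to0$ establishes the monotonicity.

For $a,b\le D$ it follows that $A(a,b)\ge A(D,b)$. At $a=D$, raising $b$ to $D$ increases $\beta$ while keeping it below $\alpha$, and so lowers $\rho$. Therefore $\omega R\ge2A(D,D)$. When $2D\ge\omega$ no pairs are created at $a=b=D$, so $2A(D,D)=\omega R(D,D,1)$. This completes the proof of Eq. (4).

The function $R_*$ is thus the exact minimum of $R$ over $a,b\le D$ and all phases. It falls from 1 to 0 and is continuous except for a jump at $D=\omega/2$. That jump is filled by $R(\omega/2,\omega/2,c)$ as $c$ runs from $-1$ to $1$. Every $r$ in $(0,1)$ is therefore produced by a state with $D=D_*(r)$, which proves optimality.

Equation (5) follows from $\rho\ge1$ and the convexity of $f$ at positive energies:

$$\frac{A(D,D)}{\omega}\ge\frac1\omega\int_D^\infty W\,dE=\frac1\omega\int_D^{D+\omega}f\,dE\ge f(D+\omega/2).\tag{15}$$

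For equal gaps of the same phase and $\omega\to0$, this becomes the BCS law of ultrasonic attenuation.$^{12}$

**To prove Eq. (6)**, set $T=0$. Only pair creation survives, and it requires $a+b<\omega$. Write the two quasiparticle energies as $a\cosh u$ and $b\cosh v$, as in relativistic two-body kinematics. Then

$$\omega R=\frac{ab}4\iint_{-\infty}^{\infty}du\,dv\,[\cosh(u-v)+c]\;\delta(\omega-a\cosh u-b\cosh v).$$

An odd term $\sinh u\sinh v$, which integrates to zero, has been included to form $\cosh(u-v)$. The minimum is at $c=-1$.

At fixed $u-v$, the total energy is $\sqrt\mu\cosh(u-u_0)$ for some $u_0$, where $\mu=a^2+b^2+2ab\cosh(u-v)$. The $u$ integral gives $2/\sqrt{\omega^2-\mu}$. Changing the remaining variable to $\mu$ yields

$$\omega R(a,b,-1)=\frac12\int_{(a+b)^2}^{\omega^2}d\mu\,\sqrt{\frac{\mu-(a+b)^2}{[\mu-(a-b)^2]\,(\omega^2-\mu)}}.\tag{16}$$

The case $ab=0$ follows by continuity. At fixed $a+b$ this integral is smallest for $a=b$, where it equals $\omega M((a+b)/\omega)$. Since $M$ is decreasing, Eq. (6) and its optimality follow.

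**To prove Eq. (7)**, note that $N\pm P$ are the eigenvalues of the integrated spectral matrix, so $N\ge|P|$. The bracket in Eq. (3) is therefore at least

$$N_1N_2-|P_1P_2|\ge\sqrt{N_1^2-P_1^2}\,\sqrt{N_2^2-P_2^2}.$$

Since $g^2-h^2=1$, we may write $g\pm h=e^{\pm\theta}$. Then $e^{2\theta}=(1+\eta)/(1-\eta)$ with $\eta=\Delta(E)/E$. For $|\eta|\le1$,

$$N^2-P^2=\cos^2({\rm Im}\,\theta)=\frac12\left[1+\frac{1-|\eta|^2}{|1-\eta^2|}\right]\ge\frac1{1+|\eta|^2}.\tag{17}$$

The bracket is thus at least $1/(1+s^2)$ where $|E|,|E'|>E_s$, and it is non-negative elsewhere. This is the first inequality of Eq. (7). The second follows as in Eq. (15).

The factor is approached by the Dynes form$^{13}$ $\Delta(z)=s\Gamma z/(z+i\Gamma)$. This has $E_s=0$, and as $\Gamma\to\infty$ it gives $N^2\to1/(1+s^2)$ and $P\to0$.

**To prove Eq. (8)**, observe that the weight defining $\Omega_S$ is proportional to ${\rm Im}\,\chi(x)/\pi x$. The integral of this function over all $x$, including any elastic part, is the static response $\chi(0)$. Its second moment is 1, because $\chi\to-1/z^2$ at large $z$. Whatever the line shape,

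$$\Omega_S^2=\chi^{-1}(0)=\Omega_N^2+2\gamma\sum_jw_jK_j(0).$$

With $\tan\vartheta_i=\Delta_i(i\omega_n)/\omega_n$, Eq. (2) becomes

$$K(0)=2\pi T\sum_{n\ge0}[1-\cos\vartheta_1\cos\vartheta_2-c\sin\vartheta_1\sin\vartheta_2].$$

Each bracket lies between 0 and $1-\cos(|\vartheta_1|+|\vartheta_2|)$. Concavity of the arctangent gives $|\vartheta_1|+|\vartheta_2|\le2\arctan(\tilde\Delta/2\omega_n)<\pi$. Hence

$$0\le K(0)\le4\pi T\sum_{n\ge0}\frac{\tilde\Delta^2}{4\omega_n^2+\tilde\Delta^2}=\frac{\pi\tilde\Delta}2\tanh\frac{\tilde\Delta}{4T}.\tag{18}$$

This proves Eq. (8). The upper limit is reached by equal and opposite BCS gaps, for which the sum is the one familiar from the Ambegaokar–Baratoff critical current.$^{14}$

**To prove Eq. (9)**, convert Eq. (2) to integrals along its two branch cuts and continue to real frequency. The real part comes from the ranges where exactly one energy lies inside its gap:

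$${\rm Re}\,K=\frac12\sum_{\zeta=\pm\omega}[H(a,b,\zeta)+H(b,a,\zeta)],$$

$$H(a,b,\zeta)=\int_{|E|<a,\;F>b}dE\,\tanh\frac F{2T}\;\frac{EF-cab}{\sqrt{a^2-E^2}\sqrt{F^2-b^2}},\qquad F=E+\zeta.\tag{19}$$

The range of $H(a,b,\zeta)$ is empty unless $a-b+\zeta>0$. That of $H(b,a,-\zeta)$ is empty unless $a-b+\zeta<0$. At most two of the four terms therefore survive.

Set $X=(a+E)(F+b)$ and $Y=(a-E)(F-b)$. The denominator is $\sqrt{XY}$, and $EF-cab\le EF+ab=(X-Y)/2$. The integrand is thus at most $\frac12\sqrt{X/Y}$.

For $\zeta\le a+b$ the range is $b-\zeta<E<a$, which lies between the zeros of $Y$. On it the measure $dE/\sqrt Y$ has total weight $\pi$ and is symmetric about the midpoint, where $E+F=a+b$. Using $\sqrt X\le(a+b+E+F)/2$ gives

$$H\le\frac12\int\sqrt{X/Y}\,dE\le\frac\pi2(a+b).$$

For $\zeta>a+b$ the range stays fixed at $|E|<a$ and $X/Y$ does not increase with $\zeta$, so the same bound holds. Thus ${\rm Re}\,K\le\pi(a+b)/2$, and Eq. (9) follows from Eq. (1). Equal and opposite gaps approach equality when $\omega,T\ll a$.

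I now return to the 5 meV phonon, whose wavevector is $0.5(\pi,\pi)$. Reference 2 identifies three inequivalent channels. The first two join mirror images across a zone diagonal, so a $d_{x^2-y^2}$ gap gives them $a=b$ and $c=-1$. By Eqs. (10) and (11), these channels narrow the line for *every* gap between 0 and 2.5 meV, at every temperature. Such narrowing above threshold was seen numerically in Ref. 4.

The bound of Ref. 2 therefore depends on the size of the narrowing. By Eq. (4), it is guaranteed precisely when $r\le R(\omega/2,\omega/2,-1)$. By Eq. (5), it is exceeded whenever $r<2f(\omega)$, which at 70 K includes all $r\le0.60$.

Two examples show the range of the new bounds. Their inputs are illustrative: I have not reanalyzed the data of Ref. 1, and I claim no new measured gap.

- A ratio $r=0.1$ at 70 K would imply $D>15$ meV in BCS theory, and $E_1>10$ meV for any self-energy.
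- A shift from 5.0 to 5.5 meV with $\gamma\le0.05$ meV would imply $\tilde\Delta>33$ meV, compared with 5 meV from the threshold argument.

The bounds tolerate some experimental uncertainty. A constant background width only moves $r$ toward 1, which weakens the linewidth bounds without invalidating them. Likewise, any overestimate of $\gamma$ may be used in Eqs. (8) and (9), so the normal-state width need not be resolved. Temperature-dependent anharmonic widths and shifts must be subtracted, however. The mode must also be isolated, which needs care in this material because its low-energy branches cross and mix.$^{15}$

When several channels are open, each bound applies to at least one of them. No particular channel can be singled out without knowledge of the couplings, since a channel of vanishing weight is invisible. If a lower limit on $w_j$ is known, positivity gives $R_j\le r/w_j$, and Eqs. (4)–(7) apply to that channel with $r/w_j$ in place of $r$. A mirror channel with $w_j>r$ thus yields a bound at a single Fermi-surface location, up to symmetry.

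The phonons near $0.88(\pi,0)$ proposed in Ref. 2 behave differently. A wavevector along this axis joins mirror images with the same $d_{x^2-y^2}$ sign, so $a=b$ and $c=1$. Equation (11) then gives $U_{aa}=\sinh\lambda\,\sin(\kappa-\vartheta)$. This is never positive, because the segment $[-a,a]$ subtends the angle $2\kappa$ at $\omega+i\omega_n$ and the larger angle $2\vartheta$ at $i\omega_n$. For these phonons, narrowing does imply $2a\ge\omega$ in BCS theory at any temperature.

These phonons also have $K(0)=0$, and hence $\Omega_S=\Omega_N$, for any self-energy. By contrast, a phonon with a single diagonal mirror channel saturates Eq. (8) in BCS theory. Comparing the two directions would therefore test the sign change in the bulk, and the stiffening of the diagonal phonon would give the local gap itself.
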